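# Resolvent Cluster Attack for Provably Near-Optimal Synchronization Suppression in Complex Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The Fiedler value $\gamma$ sets the rate at which a diffusively coupled network returns to synchrony. We seek the $k$ edges whose removal lowers $\gamma$ the most while the network stays connected. Existing methods either enumerate about $\binom mk$ subsets of the $m$ edges or, like the Fiedler Gradient Iterative Attack (FGIA), follow a first-order rule with no global guarantee. We introduce the *Resolvent Cluster Attack* (RCA) and prove that it comes within a factor $1+\varepsilon$ of the global optimum on every undirected weighted network, without exceeding the budget. For fixed $k$ and $\varepsilon$, a randomized version runs in time nearly linear in $m$ whenever the diameter and the weight ratio are polylogarithmic. In contrast, FGIA can miss the optimum by a factor of order $\sqrt n$ on $n$ nodes. Under standard complexity assumptions, no polynomial-time method attains a constant factor for all budgets, and an exponent linear in $k$, as in our running time, is necessary.

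**Edges that matter little one at a time can be decisive together, and the mode they slow down need not be the slowest mode of the intact network. A ranking based on the current Fiedler vector can miss both effects. The Laplacian resolvent captures them exactly, and a sum rule limits the number of partners with which a set of edges can cooperate. In a small-world network, a nearly optimal attack can therefore be found in a list of candidates that grows almost linearly with the size of the network.**

## I. Introduction

Synchrony keeps power grids and distributed protocols working, but it can be pathological in neural tissue [1]. In both situations one wants to know how much a few lost connections can slow the return to the synchronized state. For diffusive coupling, this is a question about the Fiedler value [2].

Luo [3] posed the problem of minimizing this value by removing $k$ edges while preserving connectivity, and proposed FGIA. That algorithm repeatedly deletes the non-bridge edge of largest Fiedler gradient across the spectral bisection. Its stated cost is $O(n^3+k(n^2+m))$, compared with $O(\binom mk n^2)$ for enumeration, and the evidence for its quality is numerical. Related sensitivities have been used for edge addition and ranking [4–6], and recently for directed networks [7]. They do not bound the distance from the global optimum.

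Guarantees are known for neighboring problems. Maximizing $\gamma$ by adding edges is NP-hard [8], and Yalamanchili and Bhaskara [9] obtain a constant factor using $O(k)$ added edges. Their convex relaxation relies on the concavity of $\gamma$ in the edge weights, which works against minimization. Etesami [10] studies deletions that maximize an effective resistance or the consensus time from a given initial state. He proves hardness for both and gives an $mn$-approximation for the former. We know of no earlier approximation scheme for the problem of Ref. [3].

This work establishes three results.

1. RCA attains $1+\varepsilon$ times the optimal Fiedler value on every undirected weighted network (Theorem 1).
2. If the weights lie in $[1,W]$ and all effective resistances are at most $R$, the same guarantee is attained with high probability in time $m\,[kW(R+1)/\varepsilon]^{O(k)}\log^{O(1)}n$ (Theorem 2).
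3. FGIA has no constant guarantee for any fixed $k$ (Theorem 3), and general lower bounds limit further improvement (Theorem 4).

Several tools are borrowed. The starting point is the classical secular equation for low-rank updates [11], which here produces a sparse principal component problem. Thresholding a matrix to split that problem into blocks is analyzed by Del Pia, Zhou and Zhu [12], and Iakovidis and Pensia [13] search over supports that are connected after thresholding. Section III C uses this idea, together with sketches of electrical flows [14–16]. Screening by pairwise line interactions also appears in power-grid contingency analysis [17]. The ingredients added here are a lossless screening rule, the sum rule that bounds its output, and a resistance estimate that turns additive matrix errors into a relative error in $\gamma$.

## II. Synchronization metric

### A. Optimal attacks

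Let $G$ be a connected undirected network with $n$ nodes, $m$ edges and weights scaled to lie in $[1,W]$. For an edge $e=(i,j)$ put $b_e=\sqrt{w_e}\,(\mathbf e_i-\mathbf e_j)$. Let $B$ have columns $b_e$, and let $B_F$ contain the columns of an edge set $F$. The Laplacians before and after the removal of $F$ are

$$
L=BB^\top,\qquad L_F=L-B_FB_F^\top .
$$

Their inverses and eigenvalues are taken on the space orthogonal to the constant vector $\mathbf 1$. Near synchrony, deviations obey $\dot\psi=-L_F\psi$ and decay on the time scale $1/\gamma(F)$, where

$$
\gamma(F)=\min_{x\perp\mathbf 1}\frac{x^\top L_Fx}{\|x\|^2}.
$$

Write $\gamma_0=\gamma(\emptyset)$. We call $F$ *admissible* if $|F|\le k$ and $G-F$ is connected. The target is

$$
\gamma^*=\min\{\gamma(F):F\text{ admissible}\}.
$$

Running times count arithmetic operations, with a dense eigenproblem costing $O(n^3)$.

### B. Detour resistance

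Regard the weights as conductances. The effective resistance $R_{uv}$ satisfies

$$
(x_u-x_v)^2\le R_{uv}\,x^\top Lx \tag{1}
$$

for all $x$. The resistance diameter $R=\max R_{uv}$ is at most the hop diameter. The cost of our search depends on

$$
\rho=\max\{b_s^\top L_F^{-1}b_s:\ F\text{ admissible},\ s\in F\},
$$

with $\rho=0$ for a tree. This is the weight of a deleted edge times the resistance of the detour left between its ends. It is controlled by the intact network, in analogy with known bounds on the diameter after deletions [18].

**Lemma 1.** $\rho\le(2k-1)(4R+2)W$.

*Proof.* Let $F$ be admissible and $s=(a,b)\in F$. Send a unit current from $a$ to $b$ in $G-F$. Normalize the potential by $\phi_b=0$ and put $r=\phi_a$, so that $b_s^\top L_F^{-1}b_s=w_sr$. All potentials lie in $[0,r]$, and the total current across almost every level in this interval is $1$. In particular, each edge carries current at most $1$ and has potential drop at most $1$.

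The endpoints of $F$ take at most $2k$ potential values, including $0$ and $r$. Hence some open interval $J\subset(0,r)$ of length $\ell\ge r/(2k-1)$ contains none of them. Define

$$
x_v=\operatorname{dist}(\phi_v,\mathbb R\setminus J).
$$

This vector vanishes at all endpoints of $F$. If an edge $e\notin F$ spans the potential interval $J_e$, its current is $w_e|J_e|$, so

$$
x^\top Lx=x^\top L_Fx\le\sum_{e\notin F}w_e|J_e|\,|J_e\cap J|=\ell .
$$

Some node on a path from $a$ to $b$ in $G-F$ has potential within $1/2$ of the midpoint of $J$. At that node $x_v\ge(\ell-1)/2$, whereas $x_b=0$. If $\ell\ge1$, Eq. (1) gives $(\ell-1)^2\le4R\ell$. Thus $\ell\le4R+2$ in all cases. ∎

For admissible $F$ and $s\in F$ we have $b_sb_s^\top\preceq\rho L_F$. Therefore, for any $K\ge1+k\rho$,

$$
L\preceq K L_F,\qquad \gamma^*\ge\gamma_0/K. \tag{2}
$$

## III. RCA Approach

### A. Exact criterion for a finite attack

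For a target rate $0\le\theta<\gamma_0$, define the edge interaction matrix

$$
Y=B^\top(L-\theta)^{-1}B .
$$

The largest eigenvalue of its principal submatrix $Y_{FF}$ is

$$
y_\theta(F)=\max_{x\perp\mathbf 1}\frac{\|B_F^\top x\|^2}{x^\top(L-\theta)x}. \tag{3}
$$

Since $x^\top(L_F-\theta)x=x^\top(L-\theta)x-\|B_F^\top x\|^2$, it follows that

$$
\gamma(F)\le\theta\iff y_\theta(F)\ge1. \tag{4}
$$

This criterion holds for deletions of any strength and for degenerate eigenvalues. At $\theta=0$ it tests for disconnection.

### B. Screening rule and sum rule

Suppose that a nonempty partial attack $S$ has $\gamma(S)>\theta$, so that $I-Y_{SS}\succ0$. Give each edge $e\notin S$ the score

$$
g_S(e)=\big\|(I-Y_{SS})^{-1}Y_{Se}\big\|
=\big\|B_S^\top(L_S-\theta)^{-1}b_e\big\|. \tag{5}
$$

The two forms agree because $B_S^\top(L-\theta)^{-1}(L_S-\theta)=(I-Y_{SS})B_S^\top$.

The Fiedler gradient is a limiting case of this score. Suppose $\gamma(S)$ is simple and its eigenvector $x$ has $B_S^\top x\ne0$. As $\theta\uparrow\gamma(S)$, the rescaled scores $g_S(e)^2$ become proportional to $w_e(x_i-x_j)^2$. At lower $\theta$, they also account for the other modes that an attack could push below the target.

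**Lemma 2 (screening).** Let $|F|\le k$ and $\gamma(F)\le\theta$. There is a seed $s_1\in F$ with the following property. Whenever $s_1\in S\subseteq F$ and $\gamma(S)>\theta$, some $e\in F\setminus S$ satisfies

$$
g_S(e)\ge\frac1{k-|S|}. \tag{6}
$$

*Proof.* Let $Y_{FF}z=yz$ with $z\ne0$ and $y=y_\theta(F)\ge1$. Choose $s_1$ to maximize $|z_s|$. The rows indexed by $S$ read

$$
(yI-Y_{SS})z_S=\sum_{e\in F\setminus S}Y_{Se}z_e .
$$

The matrices $yI-Y_{SS}\succeq I-Y_{SS}\succ0$ commute. Hence $\|(yI-Y_{SS})^{-1}v\|\le\|(I-Y_{SS})^{-1}v\|$ for every $v$, and

$$
|z_{s_1}|\le\|z_S\|\le|z_{s_1}|\sum_{e\in F\setminus S}g_S(e).
$$

The sum is therefore at least $1$, and it has at most $k-|S|$ terms. ∎

The threshold in Eq. (6) does not depend on the size of the network. Few edges can reach it unless $S$ is already close to the target.

**Lemma 3 (sum rule).** If $S$ is admissible and $\gamma(S)>(1+\alpha)\theta$ with $\alpha>0$, then

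$$
\sum_{e\notin S}g_S(e)^2\le(1+1/\alpha)^2\,|S|\,\rho .
$$

*Proof.* Since $\sum_{e\notin S}b_eb_e^\top=L_S$, the left side equals

$$
\sum_{s\in S}b_s^\top L_S(L_S-\theta)^{-2}b_s .
$$

Every eigenvalue $\lambda$ of $L_S$ satisfies $\lambda/(\lambda-\theta)\le1+1/\alpha$. Each term is thus at most $(1+1/\alpha)^2\,b_s^\top L_S^{-1}b_s\le(1+1/\alpha)^2\rho$. ∎

The two lemmas lead to the following algorithm, which does not need to know $\rho$.

> **Algorithm 1: Resolvent Cluster Attack**
>
> **Input:** network $G$, budget $k\ge1$, accuracy $0<\varepsilon\le1$.
>
> **Initialize:** $\alpha=\varepsilon/3$, $S^*=\emptyset$, $\Lambda=\gamma_0$.
>
> **Step 1.** Begin a round with $\theta=\Lambda/(1+\alpha)^2$. Put all one-edge sets on an empty stack.
>
> **Step 2.** While the stack is nonempty, remove a set $S$ and apply the first rule that fits.
>
> - If $G-S$ is disconnected, discard $S$.
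> - If $\gamma(S)\le(1+\alpha)\theta$, set $S^*=S$ and $\Lambda=(1+\alpha)\theta$, and return to Step 1.
> - If $|S|<k$, push $S\cup\{e\}$ for every $e\notin S$ satisfying Eq. (6).
>
> **Step 3.** Return $S^*$.

**Theorem 1.** On every connected undirected weighted network, Algorithm 1 returns an admissible set with

$$
\gamma(S^*)\le(1+\varepsilon)\gamma^* .
$$

It uses $O(\varepsilon^{-1}\log(2+k\rho))$ rounds, and each round visits at most

$$
m\left(1+3k^3\rho/\varepsilon^2\right)^{k-1} \tag{7}
$$

sets. The cost is $O(n^3)$ per round and $O(k^2m)$ per visited set.

*Proof.* Throughout the run, $S^*$ is admissible and $\gamma(S^*)\le\Lambda$.

Suppose $\gamma^*\le\theta$, and take an optimal set $F$ with its seed. All subsets of $F$ are admissible. A visited subset that contains the seed is either accepted or, by Lemma 2, has a child inside $F$. Since $F$ itself would be accepted, the round must accept some set.

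The last round accepts nothing, so there $\gamma^*>\theta$. Hence

$$
\gamma(S^*)\le\Lambda<(1+\alpha)^2\gamma^*\le(1+\varepsilon)\gamma^*.
$$

Each earlier round divides $\Lambda$ by $1+\alpha$, and Eq. (2) bounds the number of such divisions.

By Lemma 3, the number of children of a set $S$ is at most

$$
|S|(k-|S|)^2(1+1/\alpha)^2\rho\le\frac{4k^3}{27}\cdot\frac{16}{\varepsilon^2}\,\rho\le\frac{3k^3\rho}{\varepsilon^2}.
$$

This gives Eq. (7). Finally, invert $L-\theta$ and $L-(1+\alpha)\theta$ once per round. Each interaction entry then costs $O(1)$, acceptance is a definiteness test of order at most $k$ by Eq. (4), and all scores for one set cost $O(k^2m)$ by Eq. (5). ∎

### C. Nearly linear time

We now remove the dense inversions and the scan over all edges. Suppose a bound $K\ge1+k\rho$ is given, and put

$$
\Gamma=1+1/\alpha,\qquad \delta=\frac{\alpha}{10kK}.
$$

The nonzero eigenvalues of $Y$ are $\lambda/(\lambda-\theta)$, where $\lambda$ runs over the eigenvalues of $L$. For $\theta\le\gamma_0/(1+\alpha)$, every row of $Y$ therefore has Euclidean norm at most $\Gamma$.

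Appendix A constructs two objects with high probability in time $m\,(kK\varepsilon^{-1}\log n)^{O(1)}$:

- Symmetric estimates of the entries of $Y$, at the rates $\theta$ and $0$, with error at most $\delta$. Each entry can be queried in time $(kK\varepsilon^{-1}\log n)^{O(1)}$.
- An *interaction graph* whose vertices are the edges of $G$. At rate $\theta$, it links every pair with $|Y_{ef}|\ge3\delta$ and no pair with $|Y_{ef}|<\delta$.

By the row bound, the interaction graph has degree at most $\Gamma^2/\delta^2$. Its connected sets of size at most $k$, which we call clusters, can be listed by adding one neighbor at a time. This produces at most $m(1+k\Gamma^2/\delta^2)^{k-1}$ sets.

Let $\hat y_\theta(S)$ be the top eigenvalue of the estimated submatrix. It differs from $y_\theta(S)$ by at most $k\delta$. Replace Step 2 by a scan of the clusters, accepting $S$ when

$$
\hat y_0(S)\le1-\frac1{2K}
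\quad\text{and}\quad
\hat y_\theta(S)\ge1-4k\delta . \tag{8}
$$

*Every accepted set is good.* The first condition gives $y_0(S)<1$, so $S$ is admissible. The second gives $y_\theta(S)\ge1-\eta$ with $\eta=5k\delta=\alpha/(2K)$. For a unit maximizer $x$ in Eq. (3), Eq. (2) yields

$$
x^\top L_Sx\le\eta\,x^\top Lx+\theta\le\frac\alpha2\,x^\top L_Sx+\theta .
$$

Therefore $\gamma(S)\le\theta/(1-\alpha/2)\le(1+\alpha)\theta$.

*Some set is accepted whenever $\gamma^*\le\theta$.* Split an optimal set $F$ into the components it induces in the interaction graph. Entries between components are smaller than $3\delta$ in modulus, so deleting them changes $Y_{FF}$ by at most $3k\delta$ in norm. Some component $S$ thus has $y_\theta(S)\ge1-3k\delta$. It is admissible, so Eq. (2) gives $y_0(S)\le1-1/K$. Both tests in Eq. (8) are passed.

These are the two properties of a round used in the proof of Theorem 1. It remains to initialize $\Lambda$ with any value in $[\gamma_0,(1+\alpha)\gamma_0]$, which ensures $\theta\le\gamma_0/(1+\alpha)$ in every round. An approximate Fiedler vector supplies such a value with high probability in time $m(\alpha^{-1}\log n)^{O(1)}$ [19]. We have proved the following.

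**Theorem 2.** Given $K\ge1+k\rho$, randomized RCA returns an admissible set with $\gamma(S^*)\le(1+\varepsilon)\gamma^*$ with probability at least $1-1/n$. Its expected running time is

$$
m\,(kK/\varepsilon)^{O(k)}\log^{O(1)}n .
$$

By Lemma 1, one may take $K=4k^2W(2\bar R+1)$ for any $\bar R\ge R$. Twice the depth of a breadth-first search tree is one such bound. A constant-factor estimate of $R$ is also available in nearly linear time, by estimating all resistances from one node [15] and using the triangle inequality.

Fix $\varepsilon$, and suppose that $W$ and $R$ are polylogarithmic in $n$. The condition on $R$ holds for every family of logarithmic diameter, whatever its degree distribution or community structure. The running time is then $m\log^{O(1)}n$ for fixed $k$. It remains $m^{1+o(1)}$ for $k=o(\log n/\log\log n)$, although enumeration is superpolynomial for any diverging $k$ in this range.

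## IV. Comparison and Analysis

We use two elementary bounds for connected unweighted networks. First, for $x\perp\mathbf 1$ and any node $c$, we have $\|x\|^2\le\sum_v(x_v-x_c)^2$. Equation (1) then gives

$$
1/\gamma\le\sum_v\operatorname{dist}(v,c). \tag{9}
$$

Second, suppose a path of $\ell$ bridges has at least $M$ nodes beyond each end. Take a vector that increases by $1$ along each path edge and is constant across all other edges. Its energy is $\ell$, and its squared norm after centering is at least $M\ell^2/2$. Hence

$$
\gamma\le\frac{2}{M\ell}. \tag{10}
$$

### A. Comparison with FGIA

At its default bisection depth of one, FGIA chooses among the non-bridge edges joining $\{x_i\ge0\}$ to $\{x_i<0\}$, where $x$ is the current Fiedler vector. The five centrality benchmarks of Ref. [3] use the same candidates, so the following result covers them too.

**Theorem 3.** For all integers $k\ge1$, $\ell\ge2$ and $M\ge\ell^2$, there is an unweighted network with $\Theta(kM)$ nodes and diameter $O(\ell)$ on which every such rule ends with

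$$
\frac{\gamma}{\gamma^*}\ge\frac{\ell}{144(k+1)}.
$$

*Proof.* Form a core from two cliques of size $q=7(k+1)M$, joined by $k+1$ disjoint edges. Connect a core node $c$ to a new hub $h$, both by a direct edge and by a path of $\ell$ edges. Attach $M$ leaves to $h$, and let $T$ be the set of nodes outside the core.

Suppose that fewer than $k$ edges have been deleted, all from the core. The core was $(k+1)$-edge-connected, so it is still connected and has no bridge. Using the indicator of the clique not containing $c$ as a test vector gives

$$
\gamma\le2(k+1)/q<1/(3M).
$$

On the other hand, $\sum_{v\in T}\operatorname{dist}(v,c)\le2M+\ell^2\le3M$. Applied to vectors supported on $T$, Eq. (1) shows that the principal block $L[T]$ has least eigenvalue at least $1/(3M)$.

The matrix $L[T]-\gamma$ is thus positive definite. It is also irreducible with nonpositive off-diagonal entries, so its inverse is entrywise positive. Any Fiedler vector satisfies

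$$
(L[T]-\gamma)x_T=x_c\,\beta,
$$

where $\beta$ indicates the neighbors of $c$ in $T$. All of $T$ therefore lies on the same side of the bisection as $c$. Crossing edges exist, and all of them are non-bridge core edges. By induction, the rule spends its entire budget in the core.

After these deletions, each clique has diameter at most $2$ and a joining edge survives. Every core node is within distance $5$ of $c$, so Eq. (9) gives

$$
1/\gamma\le10q+3M\le72(k+1)M .
$$

Deleting only the edge $(c,h)$ gives $\gamma^*\le2/(M\ell)$ by Eq. (10). ∎

For fixed $k$, the choice $M=\ell^2$ makes the ratio $\Omega(\sqrt n)$. The choice $\ell\sim\log M$ gives small-world networks on which the ratio of FGIA diverges, while RCA attains $1+\varepsilon$ in nearly linear time.

### B. Limits on any algorithm

The cost of RCA grows exponentially with $k$. The next theorem, proved in Appendix B, shows that a polynomial cost is impossible even at constant diameter.

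**Theorem 4.** Consider deterministic algorithms on unweighted networks of diameter at most $4$.

(i) Unless P = NP, no polynomial-time algorithm approximates the optimal attack within a constant factor. This holds for $k=m-n+1$, the default budget of Ref. [3].

(ii) Under the Exponential Time Hypothesis (ETH), no algorithm finds a $(1+\varepsilon)$-optimal attack in time $f(k)(n/\varepsilon)^{o(k)}$, for any computable function $f$.

On these networks, Theorem 1 and Lemma 1 give the time $(k/\varepsilon)^{O(k)}n^{O(1)}$. The order of the exponent of $1/\varepsilon$ is therefore optimal under ETH.

## V. Conclusion

Replacing the Fiedler gradient by a resolvent score turns a local heuristic into a search with a global guarantee. The screening rule retains a route to every successful attack, and the sum rule keeps the search narrow. For small-world networks and a fixed budget, the cost of a nearly optimal attack falls from enumeration of order $m^k$ sets to nearly linear time. The output also certifies resilience, since no admissible attack can reduce the Fiedler value below $\gamma(S^*)/(1+\varepsilon)$.

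The results have three limitations. The bounds are asymptotic and concern small budgets, so they do not predict running times when a finite fraction of the edges is removed. The proofs use symmetry and do not cover the directed networks also considered in Ref. [3]. Finally, it remains open whether the running time can be made independent of the detour resistance $\rho$.

## Data Availability

This work is analytical. No data were generated and no simulations were performed.

## Appendix A: Construction of the Interaction Graph

The constructions below are standard sketches [14–16], applied to all rows of $Y$ at once. They use the solver of Ref. [19]. Given $b\perp\mathbf 1$ and $\xi>0$, it approximates $L^{-1}b$ to relative error $\xi$ in the norm $\|u\|_L=\|B^\top u\|$, in expected time $m\log^{O(1)}n\,\log(1/\xi)$.

*Products with $Y$.* We have $Y\sigma=B^\top u$, where $u$ is the fixed point of

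$$
u\mapsto L^{-1}(B\sigma+\theta u).
$$

This map contracts the $L$-norm by a factor at most $1/(1+\alpha)$. With the approximate solver, the iteration errors obey

$$
E_{j+1}\le\frac{1+\xi}{1+\alpha}E_j+\xi\|u\|_L .
$$

For $\sigma\in\{0,\pm1\}^m$ we have $\|u\|_L\le\Gamma\sqrt m$. Start from zero and take $\xi$ to be a small constant times $\alpha\delta/(\Gamma\sqrt m)$. Then $O(\alpha^{-1}\log(m\Gamma/\delta))$ iterations give every component of $Y\sigma$ to within $\delta/8$.

*Entry estimates.* Draw $\nu$ independent vectors $\sigma^{(r)}$ of uniform random signs and store the products $Y\sigma^{(r)}$. For $e\le f$, define

$$
\hat Y_{ef}=\hat Y_{fe}=\frac1\nu\sum_{r=1}^{\nu}(Y\sigma^{(r)})_e\,\sigma^{(r)}_f .
$$

With exact products, the error is a sum of independent signs whose squared coefficients total at most $\Gamma^2/\nu$. By Hoeffding's inequality, its modulus exceeds $\delta/2$ with probability at most $2\exp[-\nu\delta^2/(8\Gamma^2)]$. Thus $\nu=O(\Gamma^2\delta^{-2}\log(m/\zeta))$ makes all entries accurate to $\delta$, including solver error, with probability at least $1-\zeta$.

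*Large entries.* Label the edges with $p=\lceil\log_2m\rceil$ bits. Independently give each edge a random sign and one of $h=\lceil4p\Gamma^2/\delta^2\rceil$ buckets. For every bucket, bit position and bit value, multiply $Y$ by the signed indicator of the matching edges. For each row and bucket, decode one label by choosing at each position the bit value with the larger absolute response.

Suppose $|Y_{ef}|\ge3\delta$, and consider row $e$ and the bucket of $f$. In each of the $2p$ responses, the contribution of the other edges has second moment at most $\Gamma^2/h$. By Chebyshev's inequality and a union bound, all these contributions have modulus at most $\delta$ with probability at least $1/2$. Responses containing $f$ then have modulus at least $15\delta/8$, and the others at most $9\delta/8$. The label $f$ is decoded correctly.

After $O(\log(m/\zeta))$ repetitions, all such pairs have been listed with probability at least $1-\zeta$. Linking the listed pairs with $|\hat Y_{ef}|\ge2\delta$ gives the required graph. There are $O(\varepsilon^{-1}\log 2K)$ rounds, so an inverse-polynomial choice of $\zeta$ in $nK/\varepsilon$ keeps the total failure probability below $1/n$.

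## Appendix B: Proof of Theorem 4

### 1. No constant factor in polynomial time

Unless P = NP, the longest path of a graph cannot be approximated within any constant factor in polynomial time [20]. Let $Z$ have $N$ nodes, and let its longest path have $p$ nodes. Add nodes $s$ and $t$, each adjacent to all nodes of $Z$. Attach $M=(N+2)^2$ leaves to each of $s$ and $t$. The resulting network has diameter at most $4$.

The budget $m-n+1$ allows any spanning tree to remain. One such tree contains an $s$–$t$ path of $p+1$ edges, so Eq. (10) gives $\gamma^*\le2/[M(p+1)]$.

Now take any connected spanning subgraph, and let $\ell\ge2$ be its $s$–$t$ distance. For a vector $x$ of energy $E$ in this subgraph, we bound $\sum_v(x_v-x_s)^2$ in three parts:

- The leaves of $s$ contribute at most $E$.
- The leaves of $t$ contribute at most $2E+2M\ell E$.
- All other nodes contribute at most $(N+1)^2E$.

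The total is at most $3M\ell E$, so $\gamma\ge1/(3M\ell)$. An attack within a factor $C$ of optimal therefore has $\ell\ge(p+1)/(6C)$. The interior of a shortest $s$–$t$ path is then a path in $Z$ with $\ell-1\ge p/(12C)$ nodes. This proves (i).

### 2. No sublinear exponent

Under ETH, no algorithm decides in time $f(k)d^{o(k)}$ whether a graph on $d$ nodes has an independent set of size $k$ [21]. Assume $2\le k\le d$.

Attach leaves to the input graph until every original node has degree $d$. Add isolated nodes to obtain a graph $Z$ on $N=100d^3$ nodes. Its Laplacian $\mathcal L_Z$ has norm at most $2d$. For a set $U$ of $k$ nodes, the cut size

$$
\operatorname{cut}(U)=\mathbf 1_U^\top\mathcal L_Z\mathbf 1_U
$$

equals $dk$ if $U$ is an independent set of original nodes. Otherwise it is at most $dk-1$.

Let $X$ be the complement of $Z$, so that $\mathcal L_X=N-\mathcal L_Z$ on $\mathbf 1^\perp$. Form $G$ from two copies of $X$, joining corresponding nodes by edges that we call rungs. The diameter of $G$ is at most $3$.

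*Attacks on $k$ rungs.* Delete the rungs at $U$, and let $I_U$ be the diagonal indicator matrix of $U$. The network stays connected. Nonconstant modes that are symmetric between the copies have eigenvalues at least $N-2d$. Antisymmetric modes are governed by $\mathcal L_X+2I-2I_U$. Hence $\gamma=2-\mu$, where

$$
\mu=\lambda_{\max}(2I_U-\mathcal L_X)\in[2k/N,\,2]
$$

is taken on all of $\mathbb R^N$.

Let $P$ be the projection onto $\mathbf 1^\perp$, and on that space define

$$
v=\frac{2P\mathbf 1_U}{\sqrt N},\qquad A=\mathcal L_Z+2PI_UP-\mu .
$$

Then $\|v\|^2=4k(1-k/N)/N$, $\|A\|\le3d$ and $\|(N-A)^{-1}\|\le2/N$. Eliminating the nonconstant part of the eigenvector gives

$$
\mu=\frac{2k}N+v^\top(N-A)^{-1}v\le\frac{3k}N .
$$

Substitute the identities

$$
(N-A)^{-1}=\frac1N+\frac A{N^2}+\frac{A^2(N-A)^{-1}}{N^2},
$$

$$
v^\top Av=\frac{4\operatorname{cut}(U)+8k(1-k/N)^2}{N}-\mu\|v\|^2 .
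$$

For a number $c_{N,k}$ that does not depend on $U$, this yields

$$
\left|\mu-c_{N,k}-\frac{4\operatorname{cut}(U)}{N^3}\right|
\le\frac{12k^2+72kd^2}{N^4}<\frac1{N^3}.
$$

An independent set of original nodes therefore gives a value of $\gamma$ more than $2/N^3$ below that of any $k$-set that is not of this kind.

*All other attacks.* Suppose $j\le k-1$ rungs and at most $k$ other edges are deleted. Write a unit vector orthogonal to $\mathbf 1$ as $a\chi+u$, where $\chi=(\mathbf 1,-\mathbf 1)/\sqrt{2N}$ and $u$ has zero mean on each copy.

The edges within the copies contribute energy at least $(N-2d-2k)\|u\|^2\ge(N-4d)\|u\|^2$. The surviving rungs contribute at least

$$
2(1-j/N)a^2-4\sqrt{j/N}\,\|u\| .
$$

Since $4\sqrt{j/N}\,\|u\|\le(N/2)\|u\|^2+8j/N^2$ and $N/2-4d\ge2$, we obtain

$$
\gamma\ge2-\frac{2j}N-\frac{8j}{N^2}\ge2-\frac{2k}N+\frac1N .
$$

Such an attack is worse by at least $1/N$ than every attack on $k$ rungs.

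Finally, set $\varepsilon=N^{-3}$. Because $\gamma^*<2$, a $(1+\varepsilon)$-optimal attack lies within $2/N^3$ of $\gamma^*$. It must therefore exhibit an independent set of size $k$ whenever one exists. Both $n=2N$ and $1/\varepsilon$ are polynomial in $d$, so a running time of $f(k)(n/\varepsilon)^{o(k)}$ would contradict ETH. This proves (ii). ∎
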